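\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Exact magnetic ground state of dirty SF junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the magnetic ground state of a diffusive superconductor--ferromagnet junction without assuming any form of the texture. We prove that the Usadel action of a noncollinear structure obeys an exact max--min principle in the triplet and singlet components of the Green function. It follows that no texture has a lower free energy than the planar helix with the same mean square gradient. The ground state is therefore either uniform or a single planar helix. Every other periodic texture, including domain structures, multi-$q$ states and skyrmion lattices, lies strictly higher. This holds at any temperature, exchange field and interface conductance, and for any profile of the order parameter across the junction, including the self-consistent one. For a fixed profile the transition is always continuous. We also give explicit conditions that exclude a twist of the magnetization across the ferromagnet and a lateral modulation of the gap.
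\end{abstract}

\maketitle

\section{Introduction}

Singlet pairing and ferromagnetism favor opposite arrangements of electron spins. Anderson and Suhl observed that the two orders can compromise if the magnetization rotates in space \cite{AS}. In a superconductor--ferromagnet (SF) junction the same mechanism acts through the proximity effect. It has been studied for domain structures \cite{BB}, for a helix near the critical temperature \cite{BEL}, and for a single domain wall \cite{Aikebaier}.

The most complete theory is due to Levin and Ostrovsky. For a tunnel junction, they showed that Cooper pairs lower the magnetic stiffness $\zeta$ by an amount $\alpha$ and derived the Landau functional near the instability at $\zeta=\alpha$ \cite{LO1}. Away from the instability, and at the resonance where the Landau expansion fails, they used a helical ansatz. In a second paper they treated a transparent junction with a self-consistent order parameter $\Delta(z)$ \cite{LO2}. There they proved that the planar helix is the best of the conical helices, and found numerically that $\alpha$ decreases with the wave vector, as a continuous transition requires.

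These results do not tell whether a helix is the ground state, or whether another texture preempts it by a first order transition. The electrons generate a nonlocal and nonlinear interaction of the magnetic moments, and in other itinerant magnets such interactions stabilize skyrmion crystals even in zero field \cite{Ozawa}. A trial Green function gives no immediate bound on the energy, because the physical solution is a saddle point of the action \cite{LO1,Kusunose}.

We solve the problem for the full nonlinear Usadel theory of a layered junction, which includes the models of both Refs.~\cite{LO1,LO2}. The central result is
\begin{equation}
 F_\text{prox}[\mathbf n]\ge A\,f(\bar q^2),\qquad
 \bar q^2=\frac1A\int d^2r\,(\nabla\mathbf n)^2 .
 \label{main}
\end{equation}
Here $F_\text{prox}$ is the proximity free energy of an arbitrary texture $\mathbf n(x,y)$ on the area $A$, and $f(q^2)$ is the same energy per unit area for the planar helix with wave vector $q$. Only this helix gives equality, and $f$ is strictly convex. The idea of a lower bound saturated by a spiral goes back to the Luttinger--Tisza method for bilinear spin models \cite{LT}. In the present nonlinear problem the bound comes from a variational principle for the Usadel equation, which we derive first.

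Section~\ref{Sec:formalism} defines the model, and Sec.~\ref{Sec:principle} establishes the variational principle. In Sec.~\ref{Sec:helical} we prove Eq.~(\ref{main}), obtain the phase diagram, and then allow for a $z$-dependent magnetization and a self-consistent order parameter. Extensions and limitations are discussed in Sec.~\ref{Sec:summary}. Two technical steps are carried out in the Appendices.

\section{Quasiclassical formalism}
\label{Sec:formalism}

\subsection{Statement of the problem}

The junction is a stack of diffusive layers parallel to the $xy$ plane. Each layer has its own thickness, density of states $\nu$ and diffusion constant $D$. The order parameter $\Delta(z)$ is real, and the exchange field is $h(z)\,\mathbf n(x,y)$ with $|\mathbf n|=1$. The profiles $\Delta(z)$ and $h(z)$ are arbitrary bounded functions. The texture $\mathbf n$ is smooth and periodic, with an arbitrary unit cell of area $A$.

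An interface either has a finite conductance $G_j$ per unit area \cite{KL} or is transparent, in which case the Green function is continuous. An outer surface may be coupled to a rigid superconducting reservoir. Any layer may be treated as thin, which means that the Green function is taken constant across it.

The free energy of a cell is
\begin{equation}
 F=\frac\zeta2\int d^2r\,(\nabla\mathbf n)^2+F_\text{prox},\quad
 F_\text{prox}=T\sum_{\epsilon>0}S(\epsilon).
 \label{F}
\end{equation}
Here $\zeta>0$, and $S(\epsilon)$ is the action of the solution of the Usadel equation \cite{Usadel,Virtanen} at the Matsubara energy $\epsilon$. A texture-independent constant is subtracted from it. If $\Delta\neq0$ inside the stack, the sum is cut off at the Debye energy. At $T=0$ it becomes an integral.

\subsection{Parametrization of the action}

For real $\Delta$ the Green function reduces to the spin matrix $Q=e^{i\theta}(M_0+\mathbf M\bm\sigma)$, with real $\theta$ and $\mathbf M$ and with $M_0=\sqrt{1+\mathbf M^2}$ \cite{IF,LO1}. We regard $X=(M_0,\mathbf M)$ as a unit vector in Minkowski space with the product
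\begin{equation}
 \langle X,X'\rangle=M_0M_0'-\mathbf M\cdot\mathbf M' .
\end{equation}
The action of Ref.~\cite{LO1} then reads
\begin{align}
 S[\theta,X]={}&\pi\int d^3r\,\nu\Bigl\{D\bigl[(\nabla\theta)^2+\langle\nabla X,\nabla X\rangle\bigr]\notag\\
 &-4(\epsilon\cos\theta+\Delta\sin\theta)M_0+4h\sin\theta\;\mathbf n\cdot\mathbf M\Bigr\}\notag\\
 &-\pi\sum_jG_j\int d^2r\,W .
 \label{S}
\end{align}
The interface term involves the fields on the two sides,
\begin{equation}
 W=\cos(\theta_1-\theta_2)\,\langle X_1,X_2\rangle .
 \label{W}
\end{equation}
A reservoir with the gap $\Delta_S$ has the fixed values $\theta_S=\arctan(\Delta_S/\epsilon)$ and $X=(1,\mathbf 0)$.

The model of Ref.~\cite{LO1} is one thin layer of thickness $d$ coupled to a reservoir by $G=4\nu d\gamma$. The model of Ref.~\cite{LO2} is a thin ferromagnet in transparent contact with a thick superconductor. That work also drops the $\epsilon$ and gradient terms in the ferromagnet, which affects none of the comparison inequalities below.

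The physical Green function has a positive normal component, $M_0\cos\theta>0$. We call a stationary point of Eq.~(\ref{S}) a \emph{regular solution} if it is continuously differentiable in each layer and $|\theta|<\pi/2$. As is usual in quasiclassical theory, we take it as part of the definition of $F_\text{prox}$ that a texture has such a solution. Its uniqueness is proved below, and for the helix we prove existence as well. Trial fields are subject to the same smoothness, periodicity and range of $\theta$.

\section{Variational principle}
\label{Sec:principle}

Throughout this section $(\theta,X)$ is a regular solution. The order parameter and the exchange field may depend on all three coordinates.

\subsection{Singlet component}

At fixed $X$ the action is a convex functional of $y=\sin\theta$. Indeed, the terms with $\Delta$ and $h$ are linear in $y$. The gradient term $(\nabla y)^2/(1-y^2)$ is convex, being a square divided by a positive concave function. The Hessian of $-\cos(\theta_1-\theta_2)$ in $y_{1,2}$ has the positive diagonal entries $\cos\theta_2/\cos^3\theta_1$ and $\cos\theta_1/\cos^3\theta_2$. Its determinant $\sin^2(\theta_1-\theta_2)/(\cos\theta_1\cos\theta_2)^2$ is nonnegative. Finally, $-\cos\theta=-\sqrt{1-y^2}$ is strictly convex. (A related hidden convexity appears in Eliashberg theory \cite{Rens}.)

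We bound each term by its tangent at the solution and keep the exact remainder of the $\epsilon$ term. The tangent parts sum to zero by stationarity. Thus for any trial angle $\phi$
\begin{equation}
 S[\phi,X]-S[\theta,X]\ge4\pi\epsilon\int d^3r\,\nu M_0\,
 \frac{1-\cos(\phi-\theta)}{\cos\theta}.
 \label{singlet}
\end{equation}

\subsection{Triplet component}

One might expect $X$ to maximize the action at fixed $\theta$. This is false in general. Suppose that $h\sin\theta>|\epsilon\cos\theta+\Delta\sin\theta|$ somewhere inside a layer. A bump of large height $m$ in $\operatorname{arsinh}|\mathbf M|$ then raises the action as $e^m$, while the gradient term lowers it only as $m^2$. The action is unbounded above, and so the angle has to be readjusted when $X$ is changed.

Let $Y$ be any trial field. At each point we write
\begin{equation}
 Y=X\cosh\rho+e\sinh\rho,\quad\langle e,X\rangle=0,\quad\langle e,e\rangle=-1,
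\end{equation}
and introduce the even functions
\begin{equation}
 k(\rho)=\frac{\rho}{\sinh\rho},\qquad v(\rho)=\rho\coth\rho-1 .
\end{equation}
We define an adjusted angle $\phi$ and a variation of the solution by
\begin{equation}
 \sin\phi=k\sin\theta,\qquad\delta\theta=v\tan\theta,\qquad\delta X=\rho e .
 \label{choice}
\end{equation}
Since $\rho e=k(Y-X\cosh\rho)$, and $k,v$ are smooth functions of $\cosh\rho=\langle X,Y\rangle$, all three are smooth functions of $\theta$, $X$ and $Y$. They are therefore admissible, and $\delta S=0$.

For any term $L$ of the action consider the remainder
\begin{equation}
 \mathcal RL=L(\phi,Y)-L(\theta,X)-\delta L ,
\end{equation}
where $\delta L$ is the first variation along $(\delta\theta,\delta X)$. We now show that all remainders enter $S$ with a nonpositive sign.

\emph{Terms with $\Delta$ and $h$.} These are linear in $X\sin\theta$. The choice (\ref{choice}) gives
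\begin{equation}
 Y\sin\phi=\bigl[(1+v)X+\rho e\bigr]\sin\theta=X\sin\theta+\delta(X\sin\theta),
\end{equation}
so their remainders vanish.

\emph{Interface terms.} The vectors $\ell^\sigma=X+\sigma e$ with $\sigma=\pm1$ are null and future directed. Hence all products $\langle\ell_1^\sigma,\ell_2^\tau\rangle$ are nonnegative. We have
\begin{equation}
 X=\tfrac12\sum_\sigma\ell^\sigma,\quad
 \delta X=\tfrac12\sum_\sigma\sigma\rho\,\ell^\sigma,\quad
 Y=\tfrac12\sum_\sigma e^{\sigma\rho}\ell^\sigma .
\end{equation}
Substitution into Eq.~(\ref{W}) yields
\begin{equation}
 \mathcal RW=\frac14\sum_{\sigma,\tau}\langle\ell_1^\sigma,\ell_2^\tau\rangle\,B(\sigma\rho_1,\tau\rho_2),
 \label{RW}
\end{equation}
where, with $w=\rho_1+\rho_2$,
\begin{multline}
 B(\rho_1,\rho_2)=e^w\cos(\phi_1-\phi_2)-(1+w)\cos(\theta_1-\theta_2)\\
 +\sin(\theta_1-\theta_2)\,(v_1\tan\theta_1-v_2\tan\theta_2).
 \label{B}
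\end{multline}
In Appendix~\ref{App:two} we prove that for all real $\rho_{1,2}$ and all $|\theta_{1,2}|<\pi/2$
\begin{equation}
 B\ge\cos\theta_1\cos\theta_2\,(e^w-1-w)\ge0 .
 \label{two}
\end{equation}
Thus $\mathcal RW\ge0$. A reservoir is the special case $\rho_2=0$.

\emph{The $\epsilon$ term.} The product $M_0\cos\theta$ is $W$ with $\theta_2=0$ and $X_2=Y_2=(1,\mathbf0)$. By Eqs.~(\ref{RW}) and (\ref{two}), its remainder is strictly positive wherever $Y\ne X$.

\emph{Gradient term.} Take two points a distance $a$ apart along any axis. Then
\begin{equation}
 W=1-\frac{a^2}2\bigl[(\partial\theta)^2+\langle\partial X,\partial X\rangle\bigr]+o(a^2).
\end{equation}
The same expansion holds for the trial fields and for the first variation. Dividing $\mathcal RW\ge0$ by $a^2$ and letting $a\to0$ shows that the remainder of the square bracket is nonpositive.

Adding all the terms, we get $S[\phi,Y]<S[\theta,X]$ unless $Y=X$. Together with Eq.~(\ref{singlet}), this proves the \emph{max--min principle}
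\begin{equation}
 S[\theta,X]=\max_Y\,\inf_\phi\,S[\phi,Y],
 \label{maxmin}
\end{equation}
with the maximum attained only at $Y=X$.

The right-hand side does not refer to any solution. Two regular solutions therefore have the same $X$, and by Eq.~(\ref{singlet}) the same $\theta$. So the regular solution is unique. (For algebraic matrix equations, uniqueness under a similar positivity condition is known from Ref.~\cite{Helton}.) More important for us, every trial triplet field now gives a lower bound on the free energy.

\section{Helical state}
\label{Sec:helical}

For the planar helix $\mathbf n=(\cos qx,\sin qx,0)$ we follow Refs.~\cite{LO1,LO2} and take $\theta=\theta(z)$ and $\mathbf M=\mathbf n\sinh m(z)$. The action per unit area is
\begin{align}
 s_q[\theta,m]={}&\pi\int dz\,\nu\Bigl\{D\bigl[\theta'^2-m'^2-q^2\sinh^2m\bigr]\notag\\
 &-4(\epsilon\cos\theta+\Delta\sin\theta)\cosh m+4h\sin\theta\sinh m\Bigr\}\notag\\
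 &-\pi\sum_jG_j\cos(\theta_1-\theta_2)\cosh(m_1-m_2).
 \label{sq}
\end{align}
Appendix~\ref{App:exist} shows that $s_q$ has a regular stationary point $(\theta_q,m_q)$, which depends continuously on $q$. It solves the full Usadel equation, since variations of the direction of $\mathbf M$ give only $\mathbf n\times\nabla^2\mathbf n=0$. We denote its action by $s_q(\epsilon)$ and define
\begin{gather}
 f(q^2)=T\sum_{\epsilon>0}\bigl(s_q(\epsilon)-s_q[0,0]\bigr),\qquad
 \alpha(q)=T\sum_{\epsilon>0}a_q,\notag\\
 a_q=2\pi\int dz\,\nu D\sinh^2m_q .
 \label{alpha}
\end{gather}
The constant $s_q[0,0]$ does not depend on $q$.

If $m_q\equiv0$, the equation for $m$ gives $h\sin\theta_q\equiv0$, and the same fields solve the problem for every texture. We exclude the trivial case in which this happens at all energies, so that $\alpha>0$.

\subsection{Comparison with an arbitrary texture}

Let $\mathbf n$ be any texture and $q$ any wave vector. We use the trial field
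\begin{equation}
 Y=\bigl(\cosh m_q(z),\;\mathbf n(x,y)\sinh m_q(z)\bigr).
 \label{trial}
\end{equation}
It has the amplitude of the helical solution and the direction of the actual magnetization. For any $\phi(x,y,z)$ the action is exactly
\begin{multline}
 S[\phi,Y]=\int d^2r\,\Bigl\{s_q[\phi,m_q]+\pi\int dz\,\nu D(\nabla_\parallel\phi)^2\\
 -\frac{a_q}2\bigl[(\nabla\mathbf n)^2-q^2\bigr]\Bigr\}.
 \label{split}
\end{multline}
The second term is nonnegative. The first is at least $s_q(\epsilon)$ at each point $(x,y)$, by Eq.~(\ref{singlet}) applied to the helix. The principle (\ref{maxmin}) therefore gives
\begin{equation}
 S(\epsilon)/A\ge s_q(\epsilon)-\tfrac12a_q(\bar q^2-q^2).
 \label{oneenergy}
\end{equation}
Summing over energies, we find
\begin{equation}
 F_\text{prox}/A\ge f(q^2)-\tfrac12\alpha(q)\,(\bar q^2-q^2).
 \label{bound}
\end{equation}
The choice $q=\bar q$ is Eq.~(\ref{main}).

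Suppose now that Eq.~(\ref{bound}) is an equality, and take an energy with $a_q>0$ at which Eq.~(\ref{oneenergy}) is an equality. The maximum in Eq.~(\ref{maxmin}) and the minimum in Eq.~(\ref{singlet}) are unique, so $(\theta_q,Y)$ is the true solution for the texture $\mathbf n$. Varying the direction of $\mathbf M$ gives $\mathbf n\times\nabla^2\mathbf n=0$. Varying its amplitude gives the helical equation for $m$ with $q^2$ replaced by $(\nabla\mathbf n)^2$, whence $(\nabla\mathbf n)^2=q^2$. Together these conditions read
\begin{equation}
 \nabla^2\mathbf n=-q^2\mathbf n .
\end{equation}

For $q=0$ the texture is uniform. For $q>0$ it is a finite sum $\sum\mathbf c_{\mathbf k}e^{i\mathbf{kr}}$ with $|\mathbf k|=q$ and $\mathbf c_{-\mathbf k}=\mathbf c_{\mathbf k}^*$. In the plane, a nonzero vector can be written as a sum of two vectors of length $q$ in at most one way, up to their order. The constraint $\mathbf n^2=1$ thus forces $\mathbf c_{\mathbf k}\cdot\mathbf c_{\mathbf k'}=0$ whenever $\mathbf k+\mathbf k'\ne0$. In other words, the nonzero $\mathbf c_{\mathbf k}$ are mutually orthogonal in $\mathbb C^3$. There are at most three of them and they come in pairs, so only one pair $\pm\mathbf k$ is present, with $\mathbf c_{\mathbf k}^2=0$.

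We conclude that \emph{equality in Eq.~(\ref{bound}) holds only for the planar helix with wave vector $q$}, up to rotations in real and spin space.

\subsection{Phase diagram}

Apply Eq.~(\ref{bound}) to a helix with wave vector $p\ne q$:
\begin{equation}
 f(p^2)>f(q^2)-\tfrac12\alpha(q)(p^2-q^2).
\end{equation}
Thus $f$ is strictly convex. Adding the same inequality with $p$ and $q$ exchanged shows that $\alpha(q)$ is strictly decreasing. In the same way, Eq.~(\ref{oneenergy}) shows that each $a_q$ is nonincreasing.

The trial fields $\phi=0$ and $m=0$ in Eq.~(\ref{maxmin}) give
\begin{multline}
 0\le s_q[0,0]-s_q(\epsilon)\\
 \le4\pi\int dz\,\nu|\Delta|+\pi\sum_\text{reservoirs}G_j(1-\cos\theta_S).
\end{multline}
The last expression is independent of $q$ and summable over energies, also at $T=0$. By Eq.~(\ref{oneenergy}) for the uniform texture, it bounds $q^2a_q/2$ as well. Hence $\alpha(q)$ is finite and continuous for $q>0$ and vanishes as $q\to\infty$. As $q\to0$ it increases to $\alpha(0)$, which is infinite at the zero temperature resonance of Ref.~\cite{LO1}.

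Adding the magnetic energy to Eq.~(\ref{bound}), we obtain
\begin{equation}
 \frac FA\ge\frac{\zeta q^2}2+f(q^2)+\frac{\zeta-\alpha(q)}2\,(\bar q^2-q^2).
 \label{total}
\end{equation}
The first two terms are the total energy of the helix. If $\zeta\ge\alpha(0)$, we choose $q=0$ and the last term is nonnegative. If $\zeta<\alpha(0)$, we choose the unique root of
\begin{equation}
 \alpha(q)=\zeta
 \label{root}
\end{equation}
and the last term vanishes for every texture.

This determines the ground state. \emph{For $\zeta\ge\alpha(0)$ it is uniform, and for $\zeta<\alpha(0)$ it is the planar helix with the wave vector (\ref{root}). Every other texture has a strictly higher free energy.} The wave vector grows continuously from zero as $\zeta$ decreases. Neither a first order transition nor a second modulated phase is possible.

For the tunnel junction, Eq.~(\ref{root}) is Eq.~(41) of Ref.~\cite{LO1}. The phase boundary found there from the Landau expansion is therefore the true one. The helical solution describes the ground state in the entire nonuniform phase, including the resonance.

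\subsection{Ferromagnet of finite thickness}

We now let $\mathbf n$ depend on $z$ inside a single ferromagnetic layer $0<z<d$ with constant $\nu$ and $h>0$. Its magnetic energy is $(\zeta/2d)\int d^3r\,(\nabla\mathbf n)^2$. We choose $q$ as above and use the trial field (\ref{trial}) with the direction $\mathbf n_0=\mathbf n(x,y,z_0)$ taken at some height $z_0$.

The only new feature in Eq.~(\ref{split}) is the factor $\mathbf n\cdot\mathbf n_0=1-|\mathbf n-\mathbf n_0|^2/2$ in the exchange term. Since $|\sin\phi|\le1$, it lowers the bound on $F$ by at most $(K/2)\int d^3r\,|\mathbf n-\mathbf n_0|^2$, where
\begin{equation}
 K=4\pi\nu h\max_{0\le z\le d}T\sum_{\epsilon>0}|\sinh m_q(z)| .
\end{equation}
We average the bound over $z_0$. The lateral gradients then combine as in Eq.~(\ref{total}). The new term is controlled by the Poincar\'e inequality,
\begin{equation}
 \frac1{2d}\iint dz\,dz_0\,|\mathbf n-\mathbf n_0|^2\le\frac{d^2}{\pi^2}\int dz\,(\partial_z\mathbf n)^2 .
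\end{equation}
With $F_0$ denoting the ground state energy found above, the result is
\begin{equation}
 F-F_0\ge\Bigl(\frac\zeta{2d}-\frac{Kd^2}{\pi^2}\Bigr)\int d^3r\,(\partial_z\mathbf n)^2 .
\end{equation}
The same state is thus the unique minimum among all three-dimensional textures if $\zeta>2Kd^3/\pi^2$. For a tunnel junction in the helical phase with $m\sim1$, this is the usual thin film condition $d\lesssim\sqrt{D/h}$.

\subsection{Self-consistent order parameter}

To include the suppression of the gap, we add $\int d^3r\,\nu\Delta^2/\lambda$ over the superconducting layers to $F$ and minimize over $\Delta$ as well. Here $\lambda$ is the pairing constant.

Equation~(\ref{total}) holds for every profile $\Delta(z)$. Consequently, \emph{any joint minimum over $\mathbf n(x,y)$ and $\Delta(z)$ is uniform or a planar helix}. This requires no restriction on the strength of the inverse proximity effect, and it justifies the helical ansatz of Ref.~\cite{LO2}.

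A lateral modulation of $\Delta$ cannot be ruled out in the same generality, since some SF bilayers are unstable toward it even with uniform magnetization \cite{Mironov}. We can, however, give a sufficient condition. Take a helical solution with $\Delta(z)\ge0$ that obeys the gap equation
\begin{equation}
 \Delta=2\pi\lambda T\sum_{\epsilon>0}\sin\theta_q\cosh m_q ,
\end{equation}
and with $q$ chosen as in Eq.~(\ref{total}). Let $F_0$ be its energy, and put
\begin{equation}
 \Phi=\epsilon\tan\theta_q,\qquad R=\sqrt{\epsilon^2+\Phi^2}=\epsilon/\cos\theta_q .
\end{equation}

We compare this solution with any texture and any order parameter $\Delta(z)+\eta(x,y,z)\ge0$. We use the trial field (\ref{trial}) again and now retain the right-hand side of Eq.~(\ref{singlet}). This gives
\begin{multline}
 F-F_0\ge\int d^3r\,\nu\Bigl\{\frac{2\Delta\eta+\eta^2}\lambda+4\pi T\sum_{\epsilon>0}\cosh m_q\\
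 \times\inf_\phi\bigl[R-R\cos(\phi-\theta_q)-\eta\sin\phi\bigr]\Bigr\}.
\end{multline}
The infimum equals $R-R_\eta$, where $R_\eta=\sqrt{\epsilon^2+(\Phi+\eta)^2}$. We eliminate $\Delta/\lambda$ by the gap equation and use the identity $2R(R_\eta-R)-2\Phi\eta=\eta^2-(R_\eta-R)^2$. The curly bracket becomes
\begin{equation}
 \eta^2\Bigl\{\frac1\lambda-2\pi T\sum_{\epsilon>0}\frac{\cosh m_q}R\Bigl[1-\Bigl(\frac{R_\eta-R}\eta\Bigr)^2\Bigr]\Bigr\}.
\end{equation}

Since $R_\eta$ is convex in $\eta$, the slope $(R_\eta-R)/\eta$ is smallest at $\eta=-\Delta$. Its square is therefore at least $\kappa^2$, where
\begin{equation}
 \kappa=\frac{\max\{2\Phi-\Delta,\,0\}}{R+\sqrt{\epsilon^2+(\Phi-\Delta)^2}} .
\end{equation}
It follows that the helical solution is the unique minimum over all textures and all $\Delta(x,y,z)\ge0$, provided that
\begin{equation}
 \frac1\lambda-2\pi T\sum_{\epsilon>0}\frac{\cosh m_q}R\,(1-\kappa^2)>0
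 \label{criterion}
\end{equation}
at every $z$ in the superconductor.

This test involves only the one-dimensional solution. Without the inverse proximity effect, $m_q=0$ and $\Phi=\Delta$ in the superconductor. The left-hand side is then $2\pi T\sum_\epsilon\Delta^2/[R(R+\epsilon)^2]$, which is positive and equals $1/2$ at $T=0$ for weak coupling. The criterion thus has a finite margin and tolerates a finite suppression of the gap. Omitting the magnetic energy from the same argument shows that $\alpha$ decreases with $q$ among the self-consistent solutions that satisfy Eq.~(\ref{criterion}). In this range it explains the monotonicity found numerically in Ref.~\cite{LO2}.

\section{Summary and discussion}
\label{Sec:summary}

We have shown that the Usadel action with a real order parameter and an arbitrary exchange field obeys the max--min principle (\ref{maxmin}). For a layered junction this principle reduces the minimization over all magnetic textures to the single equation (\ref{root}). The ground state is uniform or a planar helix, and for fixed $\Delta(z)$ the transition between the two is continuous. No expansion in gradients, in the coupling, or in $T_c-T$ is involved.

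Isotropic spin relaxation does not change these conclusions. Spin-orbit and spin-flip scattering add terms of the form $-W$ that couple $(\theta,\mathbf M)$ to $(\theta,\mathcal O\mathbf M)$ and to $(-\theta,-\mathcal O\mathbf M)$, respectively. Here $\mathcal O$ runs over the rotations by $\pi$ about the three axes. The construction (\ref{choice}) commutes with these maps, so Eq.~(\ref{two}) applies. The sums over $\mathcal O$ are convex in $\sin\theta$ and depend on $\mathbf M$ only through $\mathbf M^2$. They can therefore be included in $s_q$.

Some additional magnetic terms can be treated exactly as well. An easy-plane anisotropy is nonnegative and vanishes on a helix in that plane, so it only fixes the plane of rotation. For the Dzyaloshinskii--Moriya term $\mathcal D\int d^2r\,\mathbf n\cdot\operatorname{curl}\mathbf n$, the Cauchy--Schwarz inequality gives the lower bound $-|\mathcal D|A\bar q$, and a Bloch helix saturates it. By Eq.~(\ref{main}), this helix is then the ground state, with $\zeta=\alpha(q)+|\mathcal D|/q$.

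Our results concern mean-field theory with exchange coupling only. They do not cover an easy axis, external or stray fields, or a complex order parameter. When the criterion (\ref{criterion}) fails, we have not excluded a lateral modulation of the gap or a discontinuous self-consistent transition. Within the isotropic model with a laterally uniform gap, any skyrmion lattice or domain structure can at most be metastable.

\appendix

\section{Two-point inequality}
\label{App:two}

Here we prove Eq.~(\ref{two}). Besides $k$ and $v$, we use
\begin{equation}
 u=1-k^2,\qquad b=v+\rho=ke^\rho-1 .
\end{equation}
Let $t_i=\tan\theta_i$. Then $\sin\phi_i=k_it_i\cos\theta_i$ and $\cos\phi_i=\cos\theta_i\sqrt{1+u_it_i^2}$. We substitute these into Eq.~(\ref{B}) and apply the two relations
\begin{gather}
 \sqrt{(1+u_1t_1^2)(1+u_2t_2^2)}\ge1+\sqrt{u_1u_2}\,|t_1t_2|,\\
 k_1k_2e^w-1-w-v_1-v_2=b_1b_2 .
\end{gather}
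The result is
\begin{multline}
 \frac B{\cos\theta_1\cos\theta_2}-(e^w-1-w)\\
 \ge v_1t_1^2+v_2t_2^2+e^w\sqrt{u_1u_2}\,|t_1t_2|+b_1b_2t_1t_2 .
\end{multline}
Since $v_1t_1^2+v_2t_2^2\ge2\sqrt{v_1v_2}\,|t_1t_2|$, it suffices to show that
\begin{equation}
 2\sqrt{v_1v_2}+e^w\sqrt{u_1u_2}\ge|b_1b_2| .
 \label{scalar}
\end{equation}

The definitions of $u$ and $v$ imply
\begin{equation}
 \rho^2=v^2+2v+u,\quad\rho v'=v+u,\quad\rho u'=2(1-u)v .
 \label{ids}
\end{equation}
In particular, $0<v<|\rho|$ for $\rho\ne0$. We also need
\begin{equation}
 0\le v-u\le uv .
 \label{WL}
\end{equation}
These are the known hyperbolic inequalities of Wilker and Lazarevi\'c type, and both have short proofs. The first follows from the series
\begin{equation}
 (v-u)\sinh^2\rho=\sum_{n\ge3}\Bigl(\frac n2-1\Bigr)\frac{(2\rho)^{2n}}{(2n)!}.
\end{equation}
The second is equivalent to $k^2(1+v)\le1$. This is an equality at $\rho=0$, and $\rho\,\partial_\rho\ln[k^2(1+v)]=-2v+(v+u)/(1+v)\le0$ by the first.

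Define the functions
\begin{equation}
 P=\frac{\sqrt{2v}}{|b|},\qquad\chi=e^\rho\sqrt{\frac u{2v}} .
\end{equation}
They are smooth and positive on the whole real line, because $v/\rho^2$, $u/\rho^2$ and $b/\rho$ are. Inequality (\ref{scalar}) follows from $H\ge0$, where
\begin{equation}
 H(\rho_1,\rho_2)=\ln\bigl[P_1P_2(1+\chi_1\chi_2)\bigr].
\end{equation}
The first identity in Eq.~(\ref{ids}) gives $H(-\rho,\rho)=0$. Differentiating with the help of Eq.~(\ref{ids}), we find
\begin{gather}
 \frac{\chi'}\chi=1+\frac{J-v}\rho,\qquad J=\frac{(2v+u)(v-u)}{2uv},\\
 \frac{P'}P=-\frac u{2v+u}\,\frac{\chi'}\chi .
\end{gather}
Equation~(\ref{WL}) gives $0\le J\le3v/2$. Hence $|J-v|\le v<|\rho|$, and $\chi$ is increasing.

Finally, $\chi(\rho)\chi(-\rho)=u/2v$, so that
\begin{equation}
 \frac{\partial H}{\partial\rho_1}=\frac{\chi_1'}{\chi_1}
 \Bigl[\frac{\chi_1\chi(\rho_2)}{1+\chi_1\chi(\rho_2)}-\frac{\chi_1\chi(-\rho_1)}{1+\chi_1\chi(-\rho_1)}\Bigr].
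\end{equation}
The bracket has the sign of $\rho_1+\rho_2$. At fixed $\rho_2$, the function $H$ is therefore minimal at $\rho_1=-\rho_2$, where it vanishes. This proves Eq.~(\ref{scalar}) and with it Eq.~(\ref{two}).

\section{Existence of the helical solution}
\label{App:exist}

We consider functions of $z$ with a square integrable derivative in each layer, constant in thin layers. A sequence of such functions bounded in the corresponding Sobolev norm has a subsequence that converges weakly and uniformly.

Choose $\theta_*<\pi/2$ such that $\epsilon\tan\theta_*>\max(|\Delta|+|h|)$ and $\theta_*>|\theta_S|$ for all reservoirs. For any $m$, cutting off a function $|\theta|\le\pi/2$ at $\pm\theta_*$ does not increase the gradient, potential or interface terms in Eq.~(\ref{sq}). Hence $s_q[\theta,m]$ attains its minimum in $\theta$ at some $\theta[m]$ with $|\theta[m]|\le\theta_*$. This minimum is a stationary point in $\theta$, and it is unique by strict convexity in $\sin\theta$.

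The minimal value $\Psi[m]$ obeys
\begin{equation}
 \Psi[m]\le s_q[0,m]\le-\pi\int dz\,\nu\,(Dm'^2+4\epsilon\cosh m).
\end{equation}
A maximizing sequence for $\Psi$ is therefore bounded. At fixed $\theta$ the functional $s_q$ is weakly upper semicontinuous in $m$, and so is its infimum $\Psi$. Thus $\Psi$ attains its maximum at some $m_q$. We put $\theta_q=\theta[m_q]$.

For any variation $\mu$, let $\theta_t=\theta[m_q+t\mu]$. By compactness and uniqueness, $\theta_t\to\theta_q$ uniformly as $t\to0$. Moreover,
\begin{multline}
 0\ge\Psi[m_q+t\mu]-\Psi[m_q]\\
 \ge s_q[\theta_t,m_q+t\mu]-s_q[\theta_t,m_q].
\end{multline}
Dividing by $|t|$ and letting $t\to\pm0$ shows that $s_q$ is stationary in $m$ as well. The resulting ordinary differential equations have bounded right-hand sides, so the solution is regular.

Since $\Psi[m_q]\ge\Psi[0]$ and $\Psi[0]$ does not depend on $q$, the bounds on $m_q$ and $\theta_q$ are uniform in $q$. Any limit point of these solutions as $q\to q_0$ is a regular solution at $q_0$. That solution is unique by Sec.~\ref{Sec:principle}, which proves continuity in $q$.

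\begin{thebibliography}{99}
\bibitem{AS} P. W. Anderson and H. Suhl, Phys. Rev. \textbf{116}, 898 (1959).
\bibitem{BB} A. I. Buzdin and L. N. Bulaevskii, Sov. Phys. JETP \textbf{67}, 576 (1988).
\bibitem{BEL} F. S. Bergeret, K. B. Efetov, and A. I. Larkin, Phys. Rev. B \textbf{62}, 11872 (2000).
\bibitem{Aikebaier} F. Aikebaier, P. Virtanen, and T. T. Heikkil\"a, Phys. Rev. B \textbf{99}, 104504 (2019).
\bibitem{LO1} A. V. Levin and P. M. Ostrovsky, \emph{Effect of superconductivity on non-uniform magnetization in dirty SF junctions}, arXiv:2512.08044.
\bibitem{LO2} A. V. Levin and P. M. Ostrovsky, \emph{Interplay between superconductivity and magnetization in strongly coupled disordered SF junctions}, arXiv:2611.38226.
\bibitem{Ozawa} R. Ozawa, S. Hayami, and Y. Motome, Phys. Rev. Lett. \textbf{118}, 147205 (2017).
\bibitem{Kusunose} H. Kusunose, M. Matsumoto, and M. Koga, \emph{Strong-coupling superconductivity with mixed even- and odd-frequency pairing}, arXiv:1205.5746.
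\bibitem{LT} J. M. Luttinger and L. Tisza, Phys. Rev. \textbf{70}, 954 (1946); D. H. Lyons and T. A. Kaplan, Phys. Rev. \textbf{120}, 1580 (1960).
\bibitem{KL} M. Yu. Kupriyanov and V. F. Lukichev, Sov. Phys. JETP \textbf{67}, 1163 (1988).
\bibitem{Usadel} K. D. Usadel, Phys. Rev. Lett. \textbf{25}, 507 (1970).
\bibitem{Virtanen} P. Virtanen, A. Vargunin, and M. Silaev, Phys. Rev. B \textbf{101}, 094507 (2020).
\bibitem{IF} D. A. Ivanov and Ya. V. Fominov, Phys. Rev. B \textbf{73}, 214524 (2006).
\bibitem{Rens} D. Rens, \emph{Hidden convexity of the Eliashberg condensation energy: existence, uniqueness and continuity of the superconducting state}, arXiv:2611.21773.
\bibitem{Helton} J. W. Helton, R. Rashid Far, and R. Speicher, Int. Math. Res. Not. \textbf{2007}, rnm086 (2007).
\bibitem{Mironov} S. Mironov, A. Mel'nikov, and A. Buzdin, Phys. Rev. Lett. \textbf{109}, 237002 (2012).
\end{thebibliography}

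\end{document}
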